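\documentclass[reqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{The approximability of maximum cuts under degree restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha=0.878\ldots$ be the Goemans--Williamson constant. We show
that maximum cuts in graphs of maximum degree $d$ can be approximated
with ratio $\alpha+\Omega(1/(d\log d))$ and that, assuming the Unique
Games Conjecture, it is hard to exceed $\alpha+O(1/d)$. The earlier
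bounds were $\alpha+\Omega(1/(d^2\log d))$ and $\alpha+O(1/\sqrt d)$.
Our bounds also hold for maximum directed cuts in digraphs in which each
vertex has indegree equal to its outdegree and at most $d$.
\end{abstract}

\section{Introduction}

Unless stated otherwise, our graphs and digraphs are finite and have
neither loops nor parallel edges. A partition $X,Y$ of the vertices of a
graph defines a {\it cut}, formed by the edges between $X$ and $Y$. In a
digraph it defines a {\it directed cut}, formed by the edges going from
$X$ to $Y$. We write $\mc(G)$ for the largest size of a cut of $G$, or
its largest weight if the edges carry positive weights. An algorithm has
{\it ratio} $\beta$ if it runs in randomized polynomial time and the
expected value of its output is at least $\beta$ times the optimum.

The family $D(k,k)$ consists of the digraphs in which each vertex $v$
satisfies $d^-(v)\le k$ or $d^+(v)\le k$. It contains every orientation
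of a graph of maximum degree at most $2k+1$. A digraph is {\it balanced}
if $d^-(v)=d^+(v)$ for all $v$. In a balanced digraph exactly half of the
edges between $X$ and $Y$ go from $X$ to $Y$, so maximizing the directed
cut is the same as maximizing the cut (see, e.g., \cite{aietal}).

Following Alon, Bollob\'as, Gy\'arf\'as, Lehel and Scott \cite{alonetal},
Lehel, Maffray and Preissmann \cite{lmp} studied how large a directed cut
is guaranteed by a degree restriction. They also asked how well the
optimum can be approximated under such a restriction. Their Problem~4
poses this question for $D(1,1)$, by analogy with the bounds known for
cubic graphs \cite{bekar,hlz}. Our subject is the way in which the best
ratio depends on the degree bound.

Without any restriction, the algorithm of Goemans and Williamson
\cite{gw} finds cuts with ratio
\[
\alpha=\min_{-1\le\rho<1}\frac{2\arccos\rho}{\pi(1-\rho)}=0.87856\ldots,
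\]
and this is optimal under the Unique Games Conjecture
\cite{khot,kkmo,moo}. Feige, Karpinski and Langberg \cite{fkl} showed
that maximum degree $d$ allows the ratio $\alpha+\Omega(1/d^4)$. The gain
was raised to $\Omega(1/d^3)$ by Flor\'en \cite{floren} and to
$\Omega(1/(d^2\log d))$ by Hsieh and Kothari \cite{hk}. In the other
direction, Trevisan's random sparsification \cite{trevisan}, applied to
the instances of \cite{kkmo}, limits the gain to $O(1/\sqrt d)$. These
are the best bounds we know of, and they leave the exponent of $d$
anywhere between $1/2$ and $2$.

Our main result is that this exponent is $1$. There are absolute
constants $c,C>0$ such that in graphs of maximum degree $d\ge2$ the ratio
\[
\alpha+\frac{c}{d\log d}\quad\mbox{can be achieved, while}\quad
\alpha+\frac{C}{d}\quad\mbox{cannot be exceeded.}
\]
Like the earlier upper bound, the second statement assumes the Unique
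Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

Section~\ref{secd11} is a short preliminary. It answers the first question
of \cite[Problem~4]{lmp}: finding a maximum directed cut is NP-hard
already in $D(1,1)$.

In Section~\ref{secalg} we give the algorithm (Theorem~\ref{alg}). It
works for the underlying graph of any member of $D(k,k)$, with arbitrary
weights. As in \cite{fkl,hk}, we round a semidefinite program with
triangle inequalities by a random hyperplane, and then move some vertices
lying near the hyperplane. From \cite{hk} we also take the use of high
powers in the series of $\arcsin$. What is new is that nearness is not
measured by a fixed threshold: the more a vertex has to gain, the farther
from the hyperplane it may lie. We analyze this rule with a polynomial of
low degree.

In Section~\ref{sechard} we prove the upper bound (Theorem~\ref{hard}).
The construction is that of \cite{kkmo,trevisan}, and the improvement lies
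in its analysis. We add an entropy term to the Majority is Stablest
theorem, and this term pays for the union bound in the sparsification.
Corollaries~\ref{algcor} and~\ref{hardcor} state the resulting bounds for
graphs, and for directed cuts in the balanced members of $D(k,k)$.

Section~\ref{problems} lists what remains open, namely the logarithmic
factor and the case of directed cuts in digraphs that are not balanced.

\section{Directed cuts in $D(1,1)$}
\label{secd11}

\begin{theorem}
\label{d11}
There is an $\varepsilon>0$ such that approximating the maximum size of a
directed cut within a factor $1-\varepsilon$ is NP-hard in $D(1,1)$, even
for acyclic digraphs whose underlying graph has no triangle.
\end{theorem}
\begin{proof}
Let $G$ be a cubic graph with $m$ edges and independence number
$\ind(G)$, and orient it acyclically. For every vertex $v$ of $G$ take an
edge $v^-v^+$. For every oriented edge $uv$ take a new vertex $z$ and the
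edges $u^+z$ and $zv^-$. The resulting digraph $D$ belongs to $D(1,1)$, is
acyclic, and has no triangle.

Say that two edges of $D$ conflict if the head of one is the tail of the
other. A set of edges lies in a directed cut exactly when it has no
conflict. The graph of conflicts is $G$ with every edge subdivided twice,
and subdividing an edge twice raises the independence number by exactly
one \cite{poljak}. So a maximum directed cut of $D$ has $\ind(G)+m$ edges.
Since $m\le6\ind(G)$, an approximation of this number within
$1-\varepsilon$ approximates $\ind(G)$ within $1-7\varepsilon$. For small
$\varepsilon$ this is NP-hard \cite{alimonti}.
\end{proof}

\section{Finding cuts in $D(k,k)$}
\label{secalg}

For a real number $y$, let $y^+=\max(y,0)$ and let $\overline y$ be the
point of $[-1,1]$ nearest to $y$. Let $\varphi$ be the standard normal
density. The symbols $c_i$ and $C_i$ denote positive absolute constants.
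The following lemma will measure the expected gain at one vertex.

\begin{lemma}
\label{local}
Let $u_1,\dots,u_p$ be unit vectors with pairwise inner products at least
$-1/4$. Let $w_1,\dots,w_p>0$ have sum $1$, and put $q=\sum_jw_j^2$. Let
$g$ be a standard Gaussian vector, let $t$ be an independent standard
normal variable, and define
\[
\xi_j=\langle g,u_j\rangle,\qquad h=\sum_jw_j\sgn\xi_j,\qquad
B(s)=\sum_{j:\,|\xi_j|\le s}w_j .
\]
Then
\[
\E\bigl(h\sgn t-4B(3|t|)\bigr)^+\ge\frac{c_1q}{\log(2/q)}.
\]
\end{lemma}
\begin{proof}
Put $T=\lceil\log_2(2/q)\rceil$ and $\ell=3T$. Let $P$ be the orthogonal
projection of $h$, in the $L^2$ space of the Gaussian measure, onto the
polynomials in $g$ of degree at most $\ell$. Thus $\E hP=\E P^2$.

\begin{claim}
\label{clvar}
$\E P^2\ge c_2q/\sqrt T$.
\end{claim}
Let $H_0,H_1,\dots$ be the orthonormal Hermite polynomials. Recall that
$H_n(\xi_j)$ is orthogonal to all polynomials in $g$ of degree less than
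$n$, and that $\E H_n(\xi_j)H_n(\xi_l)=\langle u_j,u_l\rangle^n$. Write
$\sgn=\sum_n\beta_nH_n$. Two standard normal variables with correlation
$\rho$ have different signs with probability $(\arccos\rho)/\pi$, so
$\sum_n\beta_n^2\rho^n=\frac2\pi\arcsin\rho$. Hence $\beta_n=0$ for even
$n$, and $\beta_n^2\ge c_3n^{-3/2}$ for odd $n$. We have
\[
\E P^2=\sum_{n\le\ell}\beta_n^2S_n,\quad\mbox{where}\quad
S_n=\E\Bigl(\sum_jw_jH_n(\xi_j)\Bigr)^2
   =\sum_{j,l}w_jw_l\langle u_j,u_l\rangle^n .
\]
All the $S_n$ are nonnegative. If $n\ge T$ is odd, then the terms with
$j=l$ add up to $q$, and the others to at least $-4^{-n}\ge-q/2$. There
are at least $T$ odd integers in $[T,3T]$, so
$\E P^2\ge Tc_3(3T)^{-3/2}q/2$. This proves Claim~\ref{clvar}.

\begin{claim}
\label{clband}
Every polynomial $F$ in $g$ of degree at most $\ell$ satisfies
\[
\E\bigl[\,|\overline F|\,B(3|\overline F|)\bigr]\le C_1\sqrt\ell\;\E F^2 .
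\]
\end{claim}
Since the weights have sum $1$, it suffices to prove the same bound for
the expectation of
$Y=|\overline F|\cdot\mathbf 1\{|\xi_j|\le3|\overline F|\}$, for each $j$.
Condition on the component of $g$ orthogonal to $u_j$. Then $F$ becomes a
polynomial $f(s)$ of degree at most $\ell$ in the standard normal variable
$s=\xi_j$. Let $\mu$ be the maximum of $|f|$ on $[-3,3]$. Since $Y=0$ when
$|s|>3$, we have $Y\le\mu\cdot\mathbf 1\{|s|\le3\mu\}$. So the conditional
expectation of $Y$ is at most $6\varphi(0)\mu^2$. The identity
$H_n'=\sqrt nH_{n-1}$ gives $\E f'(s)^2\le\ell\,\E f(s)^2$. Therefore, by
the Cauchy--Schwarz inequality,
\[
\mu^2\le\frac16\int_{-3}^3f^2+2\int_{-3}^3|ff'|
\le\frac{1/6+2\sqrt\ell}{\varphi(3)}\;\E f(s)^2 .
\]
Averaging over the conditioning proves Claim~\ref{clband}.

\medskip

Let $F$ be a polynomial in $g$ of degree at most $\ell$. For fixed $g$,
consider only the values of $t$ between $0$ and $\overline F$. They form
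an interval of length $|\overline F|$ on which $\varphi(t)\ge\varphi(1)$
and
\[
\bigl(h\sgn t-4B(3|t|)\bigr)^+\ge h\sgn\overline F-4B(3|\overline F|).
\]
So the expectation in the lemma is at least
$\varphi(1)\,\E\bigl[h\overline F-4|\overline F|B(3|\overline F|)\bigr]$.
We have $|h|\le1$ and $|F-\overline F|\le F^2$. By Claim~\ref{clband}, the
expectation is therefore at least
\[
\varphi(1)\bigl(\E hF-K\,\E F^2\bigr),\quad\mbox{where }
K=(1+4C_1)\sqrt\ell .
\]
For $F=P/(2K)$ this equals $\varphi(1)\,\E P^2/(4K)$, which is at least
$c_4q/T$ by Claim~\ref{clvar}.
\end{proof}

\begin{theorem}
\label{alg}
There are a constant $c>0$ and a randomized polynomial time algorithm with
the following property. Given $k\ge1$, a digraph $D\in D(k,k)$, and
positive weights on the edges of its underlying graph $G$, the algorithm
returns a cut of $G$ of expected weight at least
\[
\Bigl(\alpha+\frac{c}{k\log(2k)}\Bigr)\mc(G).
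\]
\end{theorem}
\begin{proof}
Let $w_{ij}$ be the weight of the edge $ij$. Choose unit vectors $v_i$,
$i\in V(G)$, with inner products $\rho_{ij}=\langle v_i,v_j\rangle$, that
maximize
\[
Z=\sum_{ij\in E(G)}w_{ij}\frac{1-\rho_{ij}}2
\]
subject to
\begin{equation}
\label{triangle}
\rho_{ij}+\rho_{il}+\rho_{jl}\ge-1\quad\mbox{for all }i,j,l .
\end{equation}
Every cut gives a feasible solution with $v_i=\pm1$, so $Z\ge\mc(G)$. This
semidefinite program can be solved in polynomial time with exponentially
small relative error. Such errors only affect the constant $c$, and we
ignore them.

Call an edge $ij$ {\it critical} if $-4/5\le\rho_{ij}\le-3/5$, and let
$\Gamma(i)$ be the set of vertices joined to $i$ by a critical edge. Take
a standard Gaussian vector $g$, and put $g_i=\langle g,v_i\rangle$ and
$x_i=\sgn g_i$. Define
\[
n_i=\sum_{j\in\Gamma(i):\,|g_j|\le|g_i|}w_{ij},\qquad
b_i=x_i\sum_{j\in\Gamma(i)}w_{ij}x_j-2n_i .
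\]
Mark each vertex independently with probability $\lambda=1/1000$. Let $S$
be the set of marked vertices $i$ with $b_i>0$, and reverse the sign $x_i$
at every $i\in S$. The new signs define our first cut. Our second cut is
given by $X=\{v: d_D^-(v)\le k\}$ and $Y=V(D)\setminus X$. The algorithm
returns the heavier of the two.

Let $Z'$ be the contribution of the noncritical edges to $Z$.

\begin{claim}
\label{clgain}
The first cut has expected weight at least
$\alpha Z+Z'/2000+\lambda\sum_i\E b_i^+$.
\end{claim}
Before the reversal, an edge $ij$ is in the cut with probability
$(\arccos\rho_{ij})/\pi\ge\alpha(1-\rho_{ij})/2$. The function
$2\arccos\rho/(\pi(1-\rho))$ decreases up to its minimum at
$\rho=-0.689\ldots$ and then increases, and it exceeds $0.881$ at both
$-4/5$ and $-3/5$. An edge with no marked end keeps its status. Hence the
noncritical edges contribute at least
$0.881(1-2\lambda)Z'\ge(\alpha+1/2000)Z'$ in expectation.

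Now let $E_S$ be the set of critical edges with both ends in $S$. The
reversal changes the weight of the critical edges in the cut by
\[
\sum_{i\in S}x_i\sum_{j\in\Gamma(i)}w_{ij}x_j
-2\sum_{ij\in E_S}w_{ij}x_ix_j ,
\]
where the $x_i$ are the original signs. Every edge of $E_S$ is counted in
$n_i$ for at least one of its ends $i$. So the change is at least
$\sum_{i\in S}b_i$, which has expectation $\lambda\sum_i\E b_i^+$. This
proves Claim~\ref{clgain}.

\medskip

From now on we consider only vertices $i$ with $\Gamma(i)\ne\emptyset$.
Put
\[
W_i=\sum_{j\in\Gamma(i)}w_{ij},\qquad
q_i=\sum_{j\in\Gamma(i)}(w_{ij}/W_i)^2 .
\]

\begin{claim}
\label{clvertex}
$\E b_i^+\ge c_1W_iq_i/\log(2/q_i)$.
\end{claim}
For $j\in\Gamma(i)$ put $a_j=-\rho_{ij}\in[3/5,4/5]$ and write
$v_j=-a_jv_i+(1-a_j^2)^{1/2}u_j$, where $u_j$ is a unit vector orthogonal
to $v_i$. By (\ref{triangle}) we have $\rho_{jl}\ge a_j+a_l-1$ for
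$j,l\in\Gamma(i)$, and so
\[
\langle u_j,u_l\rangle
=\frac{\rho_{jl}-a_ja_l}{\sqrt{(1-a_j^2)(1-a_l^2)}}
\ge-\sqrt{\frac{(1-a_j)(1-a_l)}{(1+a_j)(1+a_l)}}\ge-\frac14 .
\]
The variable $t=g_i$ is independent of the family
$\xi_j=\langle g,u_j\rangle$. Thus Lemma~\ref{local} applies, with the
weights $w_{ij}/W_i$. We have $g_j=-a_jt+(1-a_j^2)^{1/2}\xi_j$. If
$|\xi_j|>3|t|$, then $(1-a_j^2)^{1/2}|\xi_j|>\frac95|t|\ge(1+a_j)|t|$, so
that $x_j=\sgn\xi_j$ and $|g_j|>|g_i|$. In the notation of the lemma, this
gives
\[
n_i\le W_iB(3|t|),\qquad
\Bigl|\sum_{j\in\Gamma(i)}w_{ij}x_j-W_ih\Bigr|\le2W_iB(3|t|).
\]
Hence $b_i\ge W_i\bigl(h\sgn t-4B(3|t|)\bigr)$, and Claim~\ref{clvertex}
follows.

\medskip

If the edges between $X$ and $Y$ contribute at least $0.9Z$ to $Z$, then
the second cut has weight at least $0.9Z$, and we are done. If
$Z'\ge Z/20$, we are done by Claim~\ref{clgain}. In the remaining case the
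critical edges inside $X$ or inside $Y$ have total weight at least $Z/20$.
For each such edge choose a corresponding edge of $D$, and assign it to
its head if it lies in $X$, and to its tail if it lies in $Y$. Since
$D\in D(k,k)$, a vertex $i$ receives at most $k$ edges. Let $U_i$ be their
total weight.

A critical edge contributes at least $4/5$ of its weight to $Z$, so
$\sum_iW_i\le5Z/2$. Two applications of the Cauchy--Schwarz inequality
give
\[
\sum_iW_iq_i\ge\sum_i\frac{U_i^2}{kW_i}
\ge\frac{(\sum_iU_i)^2}{k\sum_iW_i}\ge\frac Z{1000k}.
\]
The vertices with $q_i<1/(5000k)$ contribute at most $Z/(2000k)$ to the
sum on the left. Applying Claim~\ref{clvertex} to the other vertices, we
get
\[
\sum_i\E b_i^+\ge\frac{c_1Z}{2000\,k\log(10^4k)} .
\]
The theorem now follows from Claim~\ref{clgain}.
\end{proof}

\begin{corollary}
\label{algcor}
There is a constant $c>0$ such that, for every $d\ge2$, the ratio
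$\alpha+c/(d\log d)$ can be achieved for maximum cuts in graphs of maximum
degree at most $d$, for maximum cuts in $d$-degenerate graphs, and for
maximum directed cuts in the balanced members of $D(d,d)$.
\end{corollary}
\begin{proof}
In the first two cases, repeatedly deleting a vertex of least degree gives
an orientation with outdegrees at most $d$. In the third case, apply
Theorem~\ref{alg} with weight $2$ on the pairs joined in both directions
and weight $1$ on the other adjacent pairs.
\end{proof}

\section{Hardness of approximation}
\label{sechard}

Let $-r$, with $r=0.689\ldots$, be the point where the minimum defining
$\alpha$ is attained. Put
\[
A=\frac2\pi\arcsin r=0.484\ldots,\qquad c_*=\frac{1+r}2,\qquad
s_*=\frac{1+A}2,
\]
so that $\alpha=s_*/c_*$. For $y\in[-1,1]$, let $\psi(y)$ be the entropy,
in natural logarithms, of a random sign with mean $y$. The function $\psi$
is even and concave, and
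\begin{equation}
\label{entropy}
\psi(y)=\int_{|y|}^1\artanh s\,ds,\qquad
\frac{1-|y|}2\le\psi(y)\le1 .
\end{equation}

For $f:\{-1,1\}^R\to\mathbb R$ with Fourier coefficients $\hat f(S)$, the
{\it noise stability} and the {\it influences} are
\[
\mathcal S_\rho(f)=\sum_S\rho^{|S|}\hat f(S)^2,\qquad
\Inf_i(f)=\sum_{S\ni i}\hat f(S)^2 .
\]
We write $\Inf_i^{\le L}(f)$ for the last sum restricted to $|S|\le L$.
Recall that $\mathcal S_\rho(f)=\E f(x)f(y)$, where $x,y$ are {\it
$\rho$-correlated}: both are uniform, the pairs $(x_i,y_i)$ are
independent, and $\E x_iy_i=\rho$. Also, $4\Inf_i(f)$ is the mean square
change of $f$ when the $i$-th coordinate is reversed. We use the Majority
is Stablest theorem for functions of arbitrary mean.

\begin{theorem}[{\cite[Theorem 4.4]{moo}}]
\label{mis}
For every $\eta>0$ there is a $\tau_0>0$ such that the following holds for
all $R$. If $f:\{-1,1\}^R\to[0,1]$ has all influences at most $\tau_0$,
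then
\[
\mathcal S_r(f)\le\Pr(\zeta\le\theta,\ \zeta'\le\theta)+\eta,
\]
where $\zeta,\zeta'$ are jointly normal standard variables with
correlation $r$, and $\Pr(\zeta\le\theta)=\E f$.\hfill$\Box$
\end{theorem}

The next lemma says that a function with small influences pays for taking
fractional values, and that the price is at least quadratic in its mean
entropy. Stability results of another kind, which bound the distance to a
half-space, were proved in \cite{eldan,mosselneeman}; we do not need them.

\begin{lemma}
\label{stable}
For every $\varepsilon>0$ there are $\tau>0$ and $L$ such that the
following holds for all $R$. If $f:\{-1,1\}^R\to[-1,1]$ satisfies
$\Inf_i^{\le L}(f)\le\tau$ for all $i$, then
\[
\frac{1-\mathcal S_{-r}(f)}2\le s_*-\frac1{10}\bigl(\E\psi(f)\bigr)^2
+\varepsilon .
\]
\end{lemma}
\begin{proof}
Let $\eta>0$ be small compared with $\varepsilon$, and take $\tau_0$ from
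Theorem~\ref{mis}. Choose $\tau$ and $L$ with
$\tau+(1-\eta)^{2L}\le\eta^2\tau_0$. Put
$Q(g)=\mathcal S_r(g)-(\E g)^2$. This is a positive semidefinite quadratic
form in $g$.

\begin{claim}
\label{clmean}
If $g:\{-1,1\}^R\to[-1,1]$ has mean $\mu$ and all influences at most
$\tau_0$, then $Q(g)\le A(1-\mu^2/2)+4\eta$.
\end{claim}
We may assume $|\mu|<1$. Apply Theorem~\ref{mis} to $(1+g)/2$. The
derivative of $\Pr(\zeta\le\theta,\zeta'\le\theta)$ with respect to the
correlation is the joint density at $(\theta,\theta)$. Hence
\[
Q(g)\le\frac2\pi\int_0^r\frac{e^{-\theta^2/(1+s)}}{\sqrt{1-s^2}}\,ds+4\eta
\le Ae^{-\theta^2/2}+4\eta .
\]
Since $|\mu|=\Pr(|\zeta|\le|\theta|)$, the number $\mu^2$ is the standard
Gaussian measure of the square $[-|\theta|,|\theta|]^2$. The disk
circumscribed about this square has measure $1-e^{-\theta^2}$. Therefore
$e^{-\theta^2/2}\le\sqrt{1-\mu^2}\le1-\mu^2/2$, which proves
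Claim~\ref{clmean}.

\medskip

Let $f_0$ have the Fourier coefficient $(1-\eta)^{|S|}\hat f(S)$ when
$|S|$ is odd, and $0$ otherwise. Equivalently, $f_0(x)$ is the mean of
$(f(y)-f(-y))/2$ over a point $y$ that is $(1-\eta)$-correlated with $x$.
So $f_0$ is odd, it has values in $[-1,1]$, and its influences are at most
$\eta^2\tau_0$. Since $\psi$ is even and concave,
$\E\psi(f_0)\ge\E\psi(f)$. Moreover
$r^n(1-(1-\eta)^{2n})\le2\eta nr^n\le3\eta$ for all $n$, and so
\begin{equation}
\label{odd}
-\mathcal S_{-r}(f)\le\sum_{|S|\ \mathrm{odd}}r^{|S|}\hat f(S)^2
\le Q(f_0)+3\eta .
\end{equation}

We cut $f_0$ into layers. For real $t$ define
\[
g_t=\overline{(f_0-t)/\eta}
=\frac1{2\eta}\int_{t-\eta}^{t+\eta}\sgn(f_0-s)\,ds,
\qquad\mu_t=\E g_t .
\]
Each $g_t$ is a $(1/\eta)$-Lipschitz function of $f_0$, so its influences
are at most $\tau_0$. Let $\E_t$ denote the average over
$t\in[-1-\eta,1+\eta]$. Then $f_0=(1+\eta)\E_tg_t$. By the convexity of
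$Q$ and Claim~\ref{clmean},
\begin{equation}
\label{layers}
Q(f_0)\le(1+\eta)^2\Bigl(A-\frac A2\,\E_t\mu_t^2+4\eta\Bigr).
\end{equation}

Put $p(s)=\Pr(|f_0|<s)$. The distribution of $f_0$ is symmetric, so
$\E\sgn(f_0-s)\le-p(s)$ for $s>0$. As $p$ is nondecreasing, it follows
that $|\mu_{-t}|=|\mu_t|\ge p(t-\eta)$ for $t\ge\eta$. Thus
$(1+\eta)\E_t\mu_t^2\ge\int_0^1p(s)^2ds$. On the other hand,
$\int_0^1\artanh^2s\,ds=\pi^2/12<1$. So (\ref{entropy}) and the
Cauchy--Schwarz inequality give
\[
\bigl(\E\psi(f)\bigr)^2\le\bigl(\E\psi(f_0)\bigr)^2
=\Bigl(\int_0^1p(s)\artanh s\,ds\Bigr)^2\le\int_0^1p(s)^2ds .
\]
With (\ref{odd}) and (\ref{layers}) we obtain
\[
\frac{1-\mathcal S_{-r}(f)}2\le s_*-\frac A4\bigl(\E\psi(f)\bigr)^2+O(\eta),
\]
where the implied constant is absolute. Since $A/4>1/10$, the lemma
follows.
\end{proof}

A {\it unique game} is a bipartite multigraph $(V,W;E)$ without isolated
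vertices, together with a permutation $\pi_e$ of $\{1,\dots,R\}$ for each
edge $e$. A labeling $\ell$ of the vertices satisfies the edge $e=vw$,
with $v\in V$ and $w\in W$, if $\ell(v)=\pi_e(\ell(w))$. The {\it value}
of the game is the largest fraction of edges satisfied by a labeling. The
Unique Games Conjecture \cite{khot} states that for every $\delta>0$ there
is an $R$ for which it is NP-hard to distinguish games of value at least
$1-\delta$ from games of value at most $\delta$.

\begin{theorem}
\label{hard}
Assume the Unique Games Conjecture, and fix $d\ge2400$. For a graph $G$
with $N$ vertices and maximum degree at most $d$, put
$M=\lfloor d/4\rfloor N$. It is NP-hard, under randomized reductions, to
distinguish between
\[
\mc(G)\ge\Bigl(c_*-\frac{120}d\Bigr)M\quad\mbox{and}\quad
\mc(G)\le\Bigl(s_*+\frac{120}d\Bigr)M .
\]
\end{theorem}
\begin{proof}
Put $\varepsilon=1/d$ and $\kappa=\lfloor d/4\rfloor\ge d/5$. Take
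$\tau$ and $L$ from Lemma~\ref{stable}, and choose
$0<\delta\le\min\{\varepsilon,\varepsilon\tau^2/(4L)\}$. Consider a unique
game whose number of labels $R$ is given by the conjecture for this
$\delta$.

We begin with the construction of \cite{kkmo}. Let
$\Omega=W\times\{-1,1\}^R$, and define a random pair $(a,b)\in\Omega^2$ as
follows. Choose $v\in V$ with probability proportional to its degree.
Choose two edges $e=vw$ and $e'=vw'$ at $v$, uniformly and independently,
and choose $(-r)$-correlated points $x,y\in\{-1,1\}^R$. Put
$a=(w,x\circ\pi_e)$ and $b=(w',y\circ\pi_{e'})$, where
$(x\circ\pi)_j=x_{\pi(j)}$. Each of $a$ and $b$ takes a given value
$(w,z)$ with probability $\deg(w)/(2^R|E|)$. For $m:\Omega\to[-1,1]$
define
\[
\val(m)=\E\,\frac{1-m(a)m(b)}2,\qquad\Psi(m)=\E\,\psi(m(a)).
\]

\begin{claim}
\label{clgame}
If the game has value at least $1-\delta$, then some
$m:\Omega\to\{-1,1\}$ has $\val(m)\ge c_*-2\varepsilon$. If it has value at
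most $\delta$, then every $m:\Omega\to[-1,1]$ satisfies
\[
\val(m)\le s_*-\Psi(m)^2/10+2\varepsilon .
\]
\end{claim}
In the first case take an optimal labeling $\ell$ and put
$m(w,z)=z_{\ell(w)}$. With probability at least $1-2\delta$ both $e$ and
$e'$ are satisfied. Then $m(a)=x_{\ell(v)}$ and $m(b)=y_{\ell(v)}$, and
these differ with probability $c_*$.

In the second case put $m_w=m(w,\cdot)$, and let $f_v(x)$ be the mean of
$m_w(x\circ\pi_e)$ over the edges $e=vw$ at $v$. Then
\begin{equation}
\label{average}
\val(m)=\E_v\frac{1-\mathcal S_{-r}(f_v)}2,\qquad
\Psi(m)\le\E_v\E\,\psi(f_v),
\end{equation}
where the inequality comes from the concavity of $\psi$. Call $v$ {\it
bad} if $\Inf_i^{\le L}(f_v)>\tau$ for some $i$, and give such a vertex
the label $i$. For $w\in W$ let
$J_w=\{j:\Inf_j^{\le L}(m_w)\ge\tau/2\}$. The influences in this
definition have sum at most $L$, so $|J_w|\le2L/\tau$. If $v$ is bad with
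label $i$, then by convexity the mean of
$\Inf^{\le L}_{\pi_e^{-1}(i)}(m_w)$ over the edges $e=vw$ exceeds $\tau$.
These influences are at most $1$, so $\pi_e^{-1}(i)\in J_w$ for at least a
fraction $\tau/2$ of the edges at $v$. Give each $w$ with
$J_w\ne\emptyset$ a random label from $J_w$, and label the remaining
vertices arbitrarily. The expected fraction of satisfied edges is at least
$\Pr(v\mbox{ is bad})\,\tau^2/(4L)$. Hence $v$ is bad with probability at
most $\varepsilon$.

Lemma~\ref{stable} applies to $f_v$ when $v$ is not bad, and for bad $v$
its conclusion holds with an additional error of at most $1$. Averaging
over $v$, and using (\ref{average}) and the convexity of the square,
proves Claim~\ref{clgame}.

\medskip

Next we sparsify. Let $K=K_0|\Omega|$, where $K_0$ is a sufficiently large
integer depending only on $d$. Replace each $(w,z)\in\Omega$ by a {\it
cloud} of $K\deg(w)$ vertices. The total number of vertices is
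$N=K2^R|E|\ge K_0|\Omega|^2$. Form a multigraph $G_0$, possibly with
loops, from $M=\kappa N$ independent random edges. To draw an edge, choose
$(a,b)$ as above and then, independently, a uniform vertex in each of the
two clouds. Each end of the edge is thus uniform among the $N$ vertices.

For an assignment $\sigma$ of signs to the vertices, let $e(\sigma)$ be
the fraction of the edges of $G_0$ whose ends get different signs. The
{\it profile} of $\sigma$ is the function $m:\Omega\to[-1,1]$ that gives
its mean on each cloud. Note that $\E\,e(\sigma)=\val(m)$.

\begin{claim}
\label{clsample}
With probability at least $0.9$, both of the following hold.\\
(1) If $\sigma$ is constant on every cloud and has profile $m$, then
$|e(\sigma)-\val(m)|\le\varepsilon$.\\
(2) If $\sigma$ is arbitrary and has profile $m$, then
$e(\sigma)\le\val(m)+3\Psi(m)/\sqrt\kappa+2\varepsilon$.
\end{claim}
By Hoeffding's inequality, (1) fails with probability at most
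$2^{|\Omega|+1}e^{-2\varepsilon^2M}$.

Now fix $\sigma$ with profile $m$, and write $\Psi=\Psi(m)$. Let $\sigma'$
give each cloud its majority sign under $\sigma$, with ties resolved in
favor of $+1$. The two assignments differ on a fraction
$\E(1-|m(a)|)/2$ of the vertices, which is at most $\Psi$ by
(\ref{entropy}). The difference $e(\sigma)-e(\sigma')$ is the mean of $M$
independent copies of a variable $Y\in\{-1,0,1\}$. This variable vanishes
unless the assignments differ at an end of the random edge, so
$\E Y^2\le2\Psi$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
\E\exp\bigl((Y-\E Y)/\sqrt\kappa\bigr)\le\exp(2\Psi/\kappa).
\]
By Markov's inequality, the event
\begin{equation}
\label{deviation}
e(\sigma)-e(\sigma')>\E Y+3\Psi/\sqrt\kappa+\varepsilon
\end{equation}
has probability at most
$\exp(2N\Psi-3N\Psi-\varepsilon\sqrt\kappa N)\le e^{-N\Psi-\varepsilon N}$.

The entropy bound for binomial coefficients, applied in each cloud, shows
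that at most $e^{N\Psi}$ assignments have profile $m$. There are at most
$(N+1)^{|\Omega|}$ profiles. So (\ref{deviation}) occurs for some $\sigma$
with probability at most $(N+1)^{|\Omega|}e^{-\varepsilon N}$. Since
$N\ge K_0|\Omega|^2$, the two failure probabilities add up to less than
$0.1$ when $K_0$ is large. Finally, $\E Y=\val(m)-\E\,e(\sigma')$, so (2)
follows from (1) for $\sigma'$ and the failure of (\ref{deviation}). This
proves Claim~\ref{clsample}.

\medskip

Obtain $G$ from $G_0$ by deleting every edge that is a loop, or is
parallel to another edge, or has an end meeting at least $d$ other edges
of $G_0$. Then $G$ is a simple graph of maximum degree at most $d$. A
given edge is a loop with probability at most $1/K$, and it is parallel to
another edge with probability at most $2M/(NK)=2\kappa/K$. The number of
other edges at a given end is binomial, with mean and variance at most
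$2\kappa\le d/2$. By Chebyshev's inequality, this number reaches $d$ with
probability at most $2/d$. So for large $K_0$ an edge is deleted with
probability at most $5/d$, and with probability at least $0.9$ at most
$50M/d$ edges are deleted.

With probability at least $0.8$, both this bound and the conclusions of
Claim~\ref{clsample} hold. Suppose that they do. If the game has value at
least $1-\delta$, then Claims~\ref{clgame} and~\ref{clsample}~(1) give
$\mc(G)\ge(c_*-53/d)M$. If it has value at most $\delta$, then
Claims~\ref{clgame} and~\ref{clsample}~(2) give
\[
\frac{\mc(G)}M\le s_*+4\varepsilon
+\max_{\Psi\ge0}\Bigl(\frac{3\Psi}{\sqrt\kappa}-\frac{\Psi^2}{10}\Bigr)
=s_*+\frac4d+\frac{45}{2\kappa}\le s_*+\frac{120}d .
\]
Since $d$, $R$ and $K_0$ are constants, $G$ is constructed in polynomial
time.
\end{proof}

\begin{corollary}
\label{hardcor}
Assume the Unique Games Conjecture and
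$\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is a constant $C$ such that,
for every $d\ge2$, no ratio larger than $\alpha+C/d$ can be achieved for
maximum cuts in graphs of maximum degree at most $d$. The same holds for
maximum directed cuts in the balanced members of $D(d,d)$, even in those
without cycles of length two.
\end{corollary}
\begin{proof}
By taking $C$ large we may assume $d\ge2400$. The quotient of the two
thresholds in Theorem~\ref{hard} is $\alpha+O(1/d)$. An algorithm with a
larger ratio, repeated a constant number of times, would distinguish the
two cases with high probability.

For the second statement, take two disjoint copies of $G$ and join every
vertex of odd degree to its copy. All degrees are now even and at most
$d+1$. Orienting each component along an Euler tour gives a balanced
member of $D(d,d)$ without cycles of length two. Its maximum directed cut
has size between $\mc(G)$ and $\mc(G)+N/2$. Since $N\le5M/d$, the quotient
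of the thresholds is still $\alpha+O(1/d)$.
\end{proof}

\section{Problems}
\label{problems}

In this section we keep the assumptions of Corollary~\ref{hardcor}. Let
$\alpha_d$ be the supremum of the ratios that can be achieved for maximum
cuts in graphs of maximum degree at most $d$. By
Corollaries~\ref{algcor} and~\ref{hardcor}, $d(\alpha_d-\alpha)$ lies
between $c/\log d$ and $C$. In our algorithm each of Claims~\ref{clvar}
and~\ref{clband} costs a factor $\sqrt{\log d}$.

\begin{problem}
Find the order of magnitude of $\alpha_d-\alpha$. In particular, does
$d(\alpha_d-\alpha)$ tend to zero?
\end{problem}

For directed cuts in arbitrary digraphs the best ratio $\vec\alpha$ is
smaller than $\alpha$. Brakensiek, Huang, Potechin and Zwick \cite{bhpz}
placed it between $0.87446$ and $0.87461$. Both of our proofs use explicit
knowledge of the optimal rounding and of the edges on which it does worst,
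and we do not have this knowledge in the directed case.

\begin{problem}
Is the best ratio for maximum directed cuts in the whole of $D(k,k)$ equal
to $\vec\alpha+k^{-1+o(1)}$?
\end{problem}

Randomness enters the reduction only through the graph $G_0$.

\begin{problem}
Prove Theorem~\ref{hard}, with any constant in place of $120$, by a
deterministic reduction.
\end{problem}

\begin{thebibliography}{99}

\bibitem{aietal} J. Ai, S. Gerke, G. Gutin, A. Yeo and Y. Zhou, Bounds on
maximum weight directed cut, arXiv:2304.10202.

\bibitem{alimonti} P. Alimonti and V. Kann, Some APX-completeness results
for cubic graphs, {\it Theoret. Comput. Sci.} 237 (2000), 123--134.

\bibitem{alonetal} N. Alon, B. Bollob\'as, A. Gy\'arf\'as, J. Lehel and
A. Scott, Maximum directed cuts in acyclic digraphs, {\it J. Graph Theory}
55 (2007), 1--13.

\bibitem{bekar} P. Berman and M. Karpinski, On some tighter
inapproximability results, {\it Proc. ICALP 1999}, 200--209.

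\bibitem{bhpz} J. Brakensiek, N. Huang, A. Potechin and U. Zwick,
Separating MAX 2-AND, MAX DI-CUT and MAX CUT, {\it Proc. FOCS 2023}.

\bibitem{eldan} R. Eldan, A two-sided estimate for the Gaussian noise
stability deficit, {\it Invent. Math.} 201 (2015), 561--624.

\bibitem{fkl} U. Feige, M. Karpinski and M. Langberg, Improved
approximation of Max-Cut on graphs of bounded degree, {\it J. Algorithms}
43 (2002), 201--219.

\bibitem{floren} M. Flor\'en, {\it Approximation of Max-Cut on graphs of
bounded degree}, Master's thesis, KTH, Stockholm, 2016.

\bibitem{gw} M. X. Goemans and D. P. Williamson, Improved approximation
algorithms for maximum cut and satisfiability problems using semidefinite
programming, {\it J. ACM} 42 (1995), 1115--1145.

\bibitem{hlz} E. Halperin, D. Livnat and U. Zwick, MAX CUT in cubic
graphs, {\it J. Algorithms} 53 (2004), 169--185.

\bibitem{hk} J.-T. Hsieh and P. K. Kothari, Approximating Max-Cut on
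bounded degree graphs: tighter analysis of the FKL algorithm, {\it Proc.
ICALP 2023}.

\bibitem{khot} S. Khot, On the power of unique 2-prover 1-round games,
{\it Proc. STOC 2002}, 767--775.

\bibitem{kkmo} S. Khot, G. Kindler, E. Mossel and R. O'Donnell, Optimal
inapproximability results for MAX-CUT and other 2-variable CSPs?, {\it
SIAM J. Comput.} 37 (2007), 319--357.

\bibitem{lmp} J. Lehel, F. Maffray and M. Preissmann, Maximum directed
cuts in digraphs with degree restriction, {\it J. Graph Theory} 61 (2009),
140--156; arXiv:0711.3958.

\bibitem{mosselneeman} E. Mossel and J. Neeman, Robust optimality of
Gaussian noise stability, {\it J. Eur. Math. Soc.} 17 (2015), 433--482.

\bibitem{moo} E. Mossel, R. O'Donnell and K. Oleszkiewicz, Noise stability
of functions with low influences: invariance and optimality, {\it Ann. of
Math.} 171 (2010), 295--341.

\bibitem{poljak} S. Poljak, A note on stable sets and colorings of graphs,
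{\it Comment. Math. Univ. Carolinae} 15 (1974), 307--309.

\bibitem{trevisan} L. Trevisan, Non-approximability results for
optimization problems on bounded degree instances, {\it Proc. STOC 2001},
453--461.

\end{thebibliography}

\end{document}
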